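\documentclass[11pt]{article}
\usepackage{mathrsfs,fullpage,amsmath,amssymb,amsthm,enumerate,thmtools,thm-restate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathscr{N}}

\title{Nielsen classes of spun trisections without spines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Islambouli's theorem that Heegaard splittings with different Nielsen classes spin to non-isotopic trisections, and to non-diffeomorphic trisections if no automorphism of the fundamental group matches the classes. The original proof finds a spine of each sector and compares spines by edge slides. We show only that the Heegaard handlebody generates the fundamental group of each sector, using one curve at each cusp. Since the two fundamental groups are free of the same rank, this already determines the Nielsen class.
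\end{abstract}

\section{Introduction}

Deciding when two Heegaard splittings of a 3-manifold are the same is an old problem. For $S^3$, Waldhausen showed that the genus is the only invariant \cite{FW}. In other manifolds, splittings of equal genus can often be told apart by the fundamental group. A handlebody $H$ of the splitting supplies a generating tuple, and the Nielsen class $\N(H)$ of this tuple does not change under isotopy. This method has been especially successful for Seifert fiber spaces \cite{BCZ,LM}.

In dimension 4, the corresponding decompositions are the trisections of Gay and Kirby \cite{GK}. Meier \cite{JM} showed that a genus $g$ Heegaard splitting $M=H_1\cup_\Sigma H_2$ can be spun to a $(3g,g)$-trisection $S(\Sigma)$ of the spun manifold $S(M)$. Islambouli extended Nielsen classes to trisections and proved the following result \cite[Theorem 6.3]{GI}. From it he obtained the first examples of inequivalent trisections of one 4-manifold with the same parameters.

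\begin{restatable*}[Islambouli]{theorem}{mainTheorem}
\label{thm:main}
Suppose that a closed, connected, orientable 3-manifold $M$ has Heegaard splittings $H_1\cup_\Sigma H_2$ and $H_1'\cup_{\Sigma'}H_2'$.
\begin{enumerate}[(i)]
\item If $S(\Sigma)$ and $S(\Sigma')$ are isotopic, then $\N(H_1)=\N(H_1')$.
\item If they are diffeomorphic, then $\phi(\N(H_1))=\N(H_1')$ for some $\phi\in\operatorname{Aut}(\pi_1(M))$.
\end{enumerate}
\end{restatable*}

The proof in \cite{GI}, where the theorem is stated in contrapositive form, is organized around spines. It realizes Nielsen's generators of $\operatorname{Aut}(F_g)$ by moves on spines. It shows that these moves relate any two spines, using disk slides in dimension 3 and the passage from homotopy to isotopy in dimension 4. It then recognizes the cusped part of a sector as a collar in order to find a spine of the sector, and follows a group presentation through the spinning construction. The later adaptations to bridge trisections \cite{JMMZ} and multisections \cite{IO} rely on the same results about spines.

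None of these steps is needed. Each sector $X_i$ contains a copy of $H_1$, and both have free fundamental group of rank $g$. Since $g$ generators of such a group always form a basis, it is enough to show that $\pi_1(H_1)\to\pi_1(X_i)$ is \emph{onto}. For this we enlarge $H_1$ by $2g$ one-handles until it contains the central surface, and we note that each new generator is eliminated by a curve at a cusp. We never have to find the relations among the generators, or to put a product structure on any part of the sector.

The invariant $\N(X_i)$, and the plan of computing it from a copy of $H_1$ with the help of the cusps, are due to Islambouli. Defining Nielsen classes by arbitrary bases is standard for Heegaard splittings \cite{YM,MS}, and turning a surjection of free groups into an isomorphism by comparing ranks is a familiar device. Our contribution is to use them to reduce the theorem to the surjectivity statement, Lemma~\ref{lem:onto}, and to prove that statement directly. No result of \cite{GI} is used.

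\section{Nielsen equivalence}

We begin with the algebra. Write $F_n$ for the free group of rank $n$.

\begin{definition}
\label{def:NE}
Two generating $n$-tuples of a group $G$ are \textbf{Nielsen equivalent} if they are the images of two bases of $F_n$ under a single homomorphism $F_n\to G$. The equivalence classes are called \textbf{Nielsen classes}.
\end{definition}

A surjective homomorphism sends Nielsen classes to Nielsen classes. An inner automorphism fixes every class, because the conjugating element lifts to $F_n$ and a conjugate of a basis is a basis. We may therefore omit base points: a map of connected manifolds which is onto on $\pi_1$ acts on Nielsen classes, and freely homotopic maps act in the same way.

\begin{definition}
A \textbf{handlebody of genus $g$} is an orientable manifold obtained from a ball of dimension 3 or 4 by attaching $g$ one-handles. A handlebody $H$ in a connected manifold $N$ is \textbf{full} if $\pi_1(H)\to\pi_1(N)$ is onto. In that case $\N(H)$ denotes the Nielsen class of the image in $\pi_1(N)$ of a basis of $\pi_1(H)$.
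\end{definition}

By Definition~\ref{def:NE}, the choice of basis does not matter. The loops of a one-vertex spine are one such choice, so $\N(H)$ is the class considered in \cite{GI}.

The only theorem of group theory that we use is the Hopf property of free groups: \emph{any $g$ elements which generate $F_g$ form a basis} \cite[Chapter I, Proposition 2.7]{LS}.

\begin{lemma}
\label{lem:natural}
Let $H\subset N$ and $H'\subset N'$ be full handlebodies of the same genus, possibly of different dimensions. Let $u:N\to N'$ be a map with $u(H)\subset H'$ such that $\pi_1(H)\to\pi_1(H')$ is onto. Then $u_*:\pi_1(N)\to\pi_1(N')$ is onto, and $u_*\N(H)=\N(H')$.
\end{lemma}

\begin{proof}
The map $u$ takes a basis of $\pi_1(H)$ to a generating tuple of $\pi_1(H')$, which is a basis by the Hopf property. The image of this tuple in $\pi_1(N')$ therefore generates $\pi_1(N')$ and represents both $u_*\N(H)$ and $\N(H')$.
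\end{proof}

\section{Decompositions of manifolds}

A \textbf{genus $g$ Heegaard splitting} $M=H_1\cup_\Sigma H_2$ divides a closed 3-manifold into two genus $g$ handlebodies with common boundary $\Sigma$. Each handlebody is obtained from a collar of $\Sigma$ by attaching 2- and 3-handles. Hence $\pi_1(\Sigma)\to\pi_1(M)$ is onto, and $H_1$ and $H_2$ are full.

\begin{definition}
A \textbf{$(g,k)$-trisection} of a closed 4-manifold is a decomposition $X=X_1\cup X_2\cup X_3$ into 4-dimensional handlebodies of genus $k$, the \textbf{sectors}, such that each $\partial X_i$ has a genus $g$ Heegaard splitting formed by the intersections of $X_i$ with the other two sectors. The common Heegaard surface $C=X_1\cap X_2\cap X_3$ is the \textbf{central surface}. Two trisections of $X$ are \textbf{diffeomorphic} if some diffeomorphism $h$ of $X$ satisfies $h(X_i)=X_i'$ for all $i$. They are \textbf{isotopic} if $h$ can be chosen isotopic to the identity.
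\end{definition}

Since $C$ is a Heegaard surface of $\partial X_i$, and $\pi_1(\partial X_i)\to\pi_1(X_i)$ is an isomorphism,
\begin{equation}
\label{eq:central}
\pi_1(C)\to\pi_1(X_i)\quad\text{is onto.}
\end{equation}
The three groups $\pi_1(X_i)$ thus have the same image in $\pi_1(X)$. Together they generate $\pi_1(X)$ by van Kampen's theorem, so every sector is full.

\section{Meier's spun trisections}

Let $M=H_1\cup_\Sigma H_2$ be a genus $g$ Heegaard splitting, and let $M_\circ$ be the result of removing an open ball from the interior of $H_2$. We identify $\pi_1(M_\circ)$ with $\pi_1(M)$ by inclusion. The \textbf{spin} of $M$ is
\[
S(M)=\partial(M_\circ\times D^2)=(M_\circ\times S^1)\cup(\partial M_\circ\times D^2).
\]
The embeddings $j_\theta:M_\circ\to S(M)$ given by $j_\theta(m)=(m,\theta)$, for $\theta\in S^1$, are all homotopic. Projection to the first factor is a left inverse of each of them, so they are injective on $\pi_1$.

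We now recall the definition of $S(\Sigma)$ from the proof of \cite[Theorem 1.2]{JM}. Spinning a Morse function for the splitting gives a map from $S(M)$ to a disk $D$. Meier modifies this map away from $H_1\times S^1$ to obtain a map $F:S(M)\to D$ in the standard form of Gay and Kirby (see \cite{GK} or \cite[Section 2.2]{KH}). The disk is cut into three wedges $W_1,W_2,W_3$. The trisection $S(\Sigma)$ is the $(3g,g)$-trisection with sectors $X_i=F^{-1}(W_i)$ and central surface $C=F^{-1}(0)$. We need two features of the map $F$.
\begin{enumerate}[(a)]
\item An outer annulus $A\subset D$ has preimage $H_1\times S^1$, and the radial segment of $A$ at angle $\theta$ has preimage $j_\theta(H_1)$.
\item Each $W_i$ contains a smaller wedge, with vertex $0$, in which the critical values inside the inner boundary of $A$ form $2g$ disjoint nested arcs running from side to side. Each arc consists of indefinite folds and one cusp, and the fibers of higher genus lie on the side facing $0$.
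\end{enumerate}

Near a cusp there are coordinates in which
\[
F(s,x,y,z)=(s,\;x^3-3sx+y^2-z^2).
\]
The critical values form two branches $(s,\pm2s^{3/2})$, $s\geq0$, and the fibers of higher genus lie between them. For small $s>0$, the fiber over $(s,0)$ contains the two vanishing cycles
\[
a=\{z=0,\ x\geq0,\ y^2=3sx-x^3\},\qquad b=\{y=0,\ x\leq0,\ z^2=x^3-3sx\}.
\]
These circles meet transversely at the single point $x=y=z=0$, and each bounds a disk in the coordinate chart. A vertical segment which starts below the lower branch and ends at $(s,0)$ passes one critical value, of index 1. Passing it attaches a one-handle whose belt circle is $a$.

\section{Proof of the main theorem}

We keep the notation of the previous section. All of the geometry is contained in the following lemma.

\begin{lemma}
\label{lem:onto}
For each $i$ there is an angle $\theta$ such that $j_\theta(H_1)\subset X_i$ and the induced map $\pi_1(H_1)\to\pi_1(X_i)$ is onto.
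\end{lemma}

\begin{proof}
By (b), we can choose an embedded arc $\rho\subset W_i$ from $\partial D$ to $0$ which first crosses $A$ radially, at some angle $\theta$, and then meets the critical values exactly $2g$ times, once beside each cusp, along a vertical segment as above. Let $V_0=F^{-1}(\rho\cap A)$, which is $j_\theta(H_1)$ by (a). For $1\leq k\leq 2g$, let $V_k\subset X_i$ be the preimage of the part of $\rho$ from $\partial D$ to the end of the $k$th vertical segment.

Up to a collar, $V_k$ is $V_{k-1}$ with a one-handle attached, so $\pi_1(V_k)=\pi_1(V_{k-1})*\langle t\rangle$. The curve $b$ at the $k$th cusp lies in $\partial V_k$ and crosses the belt circle $a$ of this handle once. It therefore represents a conjugate of $wt^{\pm1}$ for some $w\in\pi_1(V_{k-1})$. Since $b$ bounds a disk in $X_i$, we have $t=w^{\mp1}$ in $\pi_1(X_i)$. Hence $\pi_1(V_k)$ and $\pi_1(V_{k-1})$ have the same image in $\pi_1(X_i)$.

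By induction, $\pi_1(V_0)$ has the same image as the fundamental group of $F^{-1}(\rho)$, which is $V_{2g}$ with a collar added. As $F^{-1}(\rho)$ contains $C$, this image is all of $\pi_1(X_i)$ by \eqref{eq:central}.
\end{proof}

\mainTheorem

\begin{proof}
As in \cite{GI}, both trisections are placed on the same manifold $S(M)$ by isotoping one splitting until the two removed balls agree. By Lemma~\ref{lem:natural}, this does not change its Nielsen class. Write $X_i$ and $X_i'$ for the sectors of $S(\Sigma)$ and $S(\Sigma')$.

Let $J:\pi_1(M)\to\pi_1(S(M))$ be the injection induced by the maps $j_\theta$. Up to inner automorphisms, it depends neither on $\theta$ nor on the splitting. The handlebodies $H_1$ and $X_i$ have the same genus, as do $H_1'$ and $X_i'$. Lemmas~\ref{lem:onto} and~\ref{lem:natural} therefore show that $J$ is an isomorphism and that
\begin{equation}
\label{eq:classes}
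J\,\N(H_1)=\N(X_i),\qquad J\,\N(H_1')=\N(X_i')\qquad(i=1,2,3).
\end{equation}

Now let $h$ be a diffeomorphism of $S(M)$ with $h(X_1)=X_1'$. Lemma~\ref{lem:natural} gives $h_*\N(X_1)=\N(X_1')$. By \eqref{eq:classes}, the automorphism $\phi=J^{-1}h_*J$ takes $\N(H_1)$ to $\N(H_1')$, which proves (ii). If $h$ is isotopic to the identity, then $\phi$ is inner and fixes every Nielsen class, which proves (i).
\end{proof}

\begin{remark}
Since \eqref{eq:classes} holds for every $i$, conclusion (ii) holds as soon as a homeomorphism of $S(M)$ takes some sector of $S(\Sigma)$ to some sector of $S(\Sigma')$. Conclusion (i) holds if this homeomorphism is homotopic to the identity.
\end{remark}

\begin{remark}
Lemma~\ref{lem:onto} does not follow just from knowing that $X_i$ is a genus $g$ handlebody containing $H_1$. In a lens space with fundamental group $\mathbb{Z}/5$, a solid torus winding twice around a Heegaard solid torus is full and has the same genus, but the two Nielsen classes are $\{\pm2\}$ and $\{\pm1\}$. The curves at the cusps rule out this behavior.
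\end{remark}

\end{document}
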